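# Disjoint lanterns and the self-intersection of multisections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowden proved that the Gromov norms of the self-intersection classes of $k$-multisections of surface bundles are unbounded in $k$. We give a short constructive proof. Multiplying $m$ lantern relations with disjoint supports produces a multisection of self-intersection $m$ in a bundle over the surface of genus two. This gives the bound $\|e^v_k\|_\infty\ge\lfloor\sqrt k\rfloor/4$ for $k\ge4$. It also answers the question of Mitsumatsu and Vogt that motivated Bowden's theorem.

## 1. Introduction

Let $\Sigma_h$ be the closed oriented surface of genus $h$. As in [Bo], we fix $h\ge2$. A *$k$-multisection* of an oriented $\Sigma_h$-bundle $E\to\Sigma_g$ is an embedded surface $S\subset E$, not necessarily connected, such that $S\to\Sigma_g$ is an unbranched $k$-fold covering. We orient $S$ by this covering.

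Let $\Gamma_{h,k}$ be the mapping class group of $\Sigma_h$ with $k$ marked points, which may be permuted. The pair $(E,S)$ has a classifying map $\rho\colon\Sigma_g\to B\Gamma_{h,k}$. Summing the vertical Euler class over the marked points gives a class $e^v_k\in H^2(\Gamma_{h,k})$ with

$$\langle e^v_k,\rho_*[\Sigma_g]\rangle=[S]^2 .$$

Its Gromov norm $\|e^v_k\|_\infty$ is the infimum of the sup norms of the real cocycles representing it.

**Theorem 1** (Bowden [Bo, Theorem 1.3]). *The sequence $\|e^v_k\|_\infty$ is unbounded.*

### Previous results

Morita [Mo] proved that $e^v_1$ is bounded, and that a section over a base of genus $g\ge1$ satisfies $|[S]^2|\le2g-2$. Baykur, Korkmaz and Monden [BKM] realised every value in this range. Mitsumatsu and Vogt [MV, Problem 8.12] asked whether, for given $g$ and $h$, there is a bound on the self-intersection of all multisections of all $\Sigma_h$-bundles over $\Sigma_g$.

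Bowden [Bo] found such a bound for disjoint unions of sections, and showed that $\|e^v_k\|_\infty\le k/2$. His Theorem 1 answers an asymptotic version of the question. It leaves the question itself open and comes with no growth rate.

Bowden's proof is the only earlier one I know. It passes to a stable group with infinitely many marked points and translates the problem into one about stable commutator length in a central extension. It then reaches a contradiction using Bavard duality [Ba], an adaptation of Kotschick's theorem on quasimorphisms of the infinite braid group [Ko], lantern relations and a cabling inequality.

### What is new

We prove a stronger statement by direct construction.

**Theorem 2.** *Let $h\ge2$, $m\ge2$ and $k\ge m^2$. There is a $\Sigma_h$-bundle over $\Sigma_2$ with a $k$-multisection of self-intersection $m$.*

*Proof of Theorem 1 from Theorem 2.* The simplicial volume of $\Sigma_2$ is $4$ [Gr]. Hence

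$$m=\langle e^v_k,\rho_*[\Sigma_2]\rangle\le4\,\|e^v_k\|_\infty ,$$

and so $\|e^v_k\|_\infty\ge\lfloor\sqrt k\rfloor/4$ for all $k\ge4$. ∎

Pulling back by a degree one map $\Sigma_g\to\Sigma_2$ shows that the question of Mitsumatsu and Vogt has a negative answer for all $g,h\ge2$. To my knowledge, this answer and the explicit lower bound are both new.

The proof of Theorem 2 rests on the lantern relation and the classification of surfaces. It needs no stable groups, quasimorphisms, stable commutator length or duality theorem.

The ingredients have precedents. Lanterns whose curves surround different numbers of marked points appear in [Bo]. Rewriting a lantern relation as a product of two commutators is a device of Korkmaz and Ozbagci [KO], also used in [BKM]. The use of disjoint supports to save commutators is familiar from, for example, [Ko]. The new step is an arrangement of $m$ lanterns whose product telescopes and still needs only two commutators.

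## 2. Three standard facts

Let $\Sigma$ be a closed connected oriented surface with $k$ disjoint orientation-preserving embeddings $\iota_1,\dots,\iota_k\colon D^2\to\Sigma$. We call their images *spots*. A diffeomorphism $f$ of $\Sigma$ is *admissible* if there is a permutation $\sigma$ with $f\circ\iota_i=\iota_{\sigma(i)}$ for all $i$. Let $G$ be the group of admissible diffeomorphisms modulo isotopy through admissible diffeomorphisms.

All curves below are simple, closed and disjoint from the spots. We write $t_\gamma\in G$ for the Dehn twist about $\gamma$, and $[u,v]=uvu^{-1}v^{-1}$.

**(F1)** Twists about disjoint curves commute, and $f t_\gamma f^{-1}=t_{f(\gamma)}$ [FM, §3.3].

**(F2)** *The lantern relation* of Dehn and Johnson [FM, Proposition 5.1]. A *lantern* is a four-holed sphere with boundary curves $a,b,c,d$. It contains curves $x,y,z$, which separate the pairs $\{a,d\}$, $\{b,d\}$, $\{c,d\}$ respectively from the other two boundary curves, such that

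$$t_xt_yt_z=t_at_bt_ct_d .$$

**(F3)** *Change of coordinates* (compare [FM, §1.3]). Let $U,U'\subset\Sigma$ be compact subsurfaces, possibly disconnected, whose boundaries miss the spots and whose complements are connected. Suppose an orientation-preserving diffeomorphism $U\to U'$ carries the parametrised spots in $U$ onto those in $U'$. Then it extends to an admissible diffeomorphism of $\Sigma$.

Indeed, the two complements have the same Euler characteristic, the same number of boundary circles and the same number of spots. By the classification of surfaces, there is a diffeomorphism between them that has the prescribed boundary values and matches their spots in any chosen order.

## 3. The relation

**Proposition 3.** *Let $h\ge2$, $m\ge2$ and $k\ge m^2$. On a surface of genus $h$ with $k$ spots there are $m$ disjoint discs, each containing exactly one spot, such that the product $\Delta$ of the twists about their boundaries is a product of two commutators in $G$.*

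*Proof.* **Step 1: the surface.** Take $m$ oriented lanterns, and denote the curves of the $j$-th by $a_j,b_j,c_j,d_j,x_j,y_j,z_j$.

- For $1\le j\le m$, cap $d_j$ with a disc containing $j$ spots.
- For $1\le j<m$, cap $c_j$ with a disc containing one spot.

For $j<m$, the $j$-th lantern has become an annulus with boundary $a_j\cup b_j$. The last lantern has become a pair of pants $P$ with boundary $a_m\cup b_m\cup c_m$. Stack the annuli and attach them to $P$ by gluing

$$b_j=a_{j+1}\quad(1\le j\le m-2),\qquad b_{m-1}=c_m .$$

The result is a pair of pants with boundary $a_1\cup a_m\cup b_m$. It contains $\tfrac12m(m+1)+m-1\le m^2\le k$ spots. Glue to it a connected surface $R$ of genus $h-2$ with three boundary circles, containing the remaining spots. This gives a closed surface $\Sigma$ of genus $h$ with $k$ spots.

The union of any two boundary curves of $P$ does not separate $\Sigma$, because $P$ is joined across the third curve to the connected surface $\Sigma\setminus P$.

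**Step 2: multiplying the lantern relations.** Put $A=t_{a_1}\cdots t_{a_m}$, and define $B,C,D,X,Y,Z$ in the same way. Twists from different lanterns commute, so (F2) gives

$$XYZ=ABCD .$$

The elements $A,B,C,D$ commute with all the twists in this equation. Write $CD=\Delta W$, where

$$\Delta=t_{d_1}\,t_{c_1}\cdots t_{c_{m-1}},\qquad W=t_{d_2}\cdots t_{d_m}\,t_{c_m}.$$

The $m$ curves in $\Delta$ bound disjoint discs with one spot each, and

$$\Delta=(XA^{-1})(YB^{-1})(ZW^{-1}).\tag{1}$$

**Step 3: the first commutator.** Write $\gamma\xrightarrow{\,n\,}\gamma'$ for an annulus bounded by $\gamma$ and $\gamma'$ that contains $n$ spots. By the separation properties in (F2), for $j<m$ the curves $x_j$ and $y_j$ cut the $j$-th annulus as

$$a_j\xrightarrow{\,j\,}x_j\xrightarrow{\,1\,}b_j\qquad\text{and}\qquad a_j\xrightarrow{\,1\,}y_j\xrightarrow{\,j\,}b_j .$$

In $P$, the curves $x_m$ and $y_m$ cut off annuli $a_m\xrightarrow{\,m\,}x_m$ and $y_m\xrightarrow{\,m\,}b_m$. So $\Sigma$ contains the following two subsurfaces, each a disjoint union of two annuli:

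$$
\begin{aligned}
U:&\quad a_1\xrightarrow{1}x_1\xrightarrow{1}a_2\xrightarrow{2}x_2\xrightarrow{1}\cdots\xrightarrow{1}a_{m-1}\xrightarrow{m-1}x_{m-1},&\qquad a_m&\xrightarrow{m}x_m;\\
U':&\quad y_1\xrightarrow{1}b_1\xrightarrow{1}y_2\xrightarrow{2}b_2\xrightarrow{1}\cdots\xrightarrow{1}y_{m-1}\xrightarrow{m-1}b_{m-1},&\qquad y_m&\xrightarrow{m}b_m .
\end{aligned}
$$

If we ignore the spots, $U$ is isotopic to a neighbourhood of $c_m\cup a_m$, and $U'$ to a neighbourhood of $c_m\cup b_m$. Both therefore have connected complement, by Step 1.

The numbers in the two rows agree. So (F3) gives $\varphi\in G$ with $\varphi(a_j)=y_j$ and $\varphi(x_j)=b_j$ for all $1\le j\le m$. Then $\varphi A\varphi^{-1}=Y$ and $\varphi X\varphi^{-1}=B$, which gives

$$(XA^{-1})(YB^{-1})=[XA^{-1},\varphi].\tag{2}$$

**Step 4: the second commutator.** Compare the two systems of disjoint curves

$$(d_2,\dots,d_m;\ c_m)\qquad\text{and}\qquad(z_1,\dots,z_{m-1};\ z_m).$$

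For $j<m$, the curve $z_j$ encloses $c_j$ and $d_j$, so it bounds a disc with $j+1$ spots. Thus in each system the first $m-1$ curves bound disjoint discs with $2,3,\dots,m$ spots. The last curve lies outside these discs. It is nonseparating: this holds for $c_m$ by Step 1, and $z_m$ is parallel to $c_m$ in $P$ if we ignore the spots.

Apply (F3) to these discs together with a thin annulus about the last curve. We obtain $\psi\in G$ taking the first system to the second. Then $\psi W\psi^{-1}=Z$, so

$$ZW^{-1}=[\psi,W].\tag{3}$$

Equations (1), (2) and (3) give

$$\Delta=[XA^{-1},\varphi]\,[\psi,W].\qquad∎$$

## 4. Proof of Theorem 2

It remains to turn the relation into a bundle. This translation is standard (compare [BKM, §2] and [BH]), and we include the argument.

Let $F$ be a surface of genus two with one boundary circle. Its fundamental group is free on $\alpha_1,\beta_1,\alpha_2,\beta_2$, and its boundary represents $[\alpha_1,\beta_1][\alpha_2,\beta_2]$. Send these generators to admissible diffeomorphisms representing $XA^{-1},\varphi,\psi,W$, and form the associated $\Sigma$-bundle over $F$.

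The centres of the spots sweep out a $k$-multisection $S_0$ of this bundle. The monodromy respects the parametrisations of the spots. Hence the first coordinate vectors at their centres define a nowhere zero vertical vector field $\nu$ along $S_0$.

By Proposition 3, the bundle over $\partial F$, with its parametrised spots, is the mapping torus of $\Delta$. Each of the $m$ twists in $\Delta$ is undone by an isotopy that rotates the disc it bounds through one full turn about the centre of its spot. All these turns have the same direction, and the isotopy fixes all $k$ centres.

This isotopy trivialises the bundle over $\partial F$ so that $\partial S_0$ consists of $k$ constant sections. In this trivialisation, $\nu$ has the same winding number $\varepsilon\in\{1,-1\}$ along $m$ of these sections, and winding number $0$ along the others.

Use the trivialisation to glue in $D^2\times\Sigma$, and close up $S_0$ with the $k$ discs $D^2\times\{\text{centre}\}$. We obtain a $\Sigma_h$-bundle over $\Sigma_2$ with a $k$-multisection $S$. Since $S$ is transverse to the fibres, its normal bundle is the vertical tangent bundle along $S$. The Euler number of that bundle is the total obstruction to extending $\nu$ without zeros over the $k$ discs, which is the sum of the winding numbers. Therefore

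$$[S]^2=\varepsilon m .$$

Reversing the orientation of the base if necessary gives $[S]^2=m$. This proves Theorem 2, and with it Theorem 1. ∎

**Remark (the stable class).** Bowden deduces Theorem 1 from the unboundedness of the limiting class $e^v_\infty$ on $\varinjlim_k\Gamma^1_{h,k}$, where the superscript denotes one boundary circle fixed pointwise [Bo, Theorem 4.5]. The construction proves this too. Put one additional spot in $R$. It misses all the subsurfaces used in Steps 3 and 4, so we may choose $\varphi$ and $\psi$ to fix it. Deleting its interior lifts the monodromy to $\Gamma^1_{h,k}$. Thus $e^v_\infty$ takes arbitrarily large values on classes represented by surfaces of genus two, and so it is unbounded.
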